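\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}\def\P{\mathbb P}
\def\A{\mathbb A}\def\L{\mathbb L}\def\W{\mathbb W}\def\F{\mathbb F}
\def\CO{\mathcal O}\def\CA{\mathcal A}\def\CP{\mathcal P}
\def\CH{\mathcal H}\def\CG{\mathcal G}\def\CM{\mathcal M}
\def\St{\mathfrak M}\def\SS{\mathfrak S}\def\E{\mathsf E}
\def\KGro{\mathsf K_0[\mathsf{Var}_k]}
\def\Burn{\mathsf{Burn}}\def\Pic{\mathsf{Pic}}
\def\Sym{\mathsf{Sym}}\def\Spec{\mathsf{Spec}}
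\def\ev{\mathrm{ev}}\def\odd{\mathrm{odd}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Kapranov's zeta function of a cubic surface]
{Kapranov's zeta function and configurations of points on cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a smooth cubic surface with a rational point over a field of
characteristic zero. We prove that Kapranov's zeta function of $S$ is rational
in every realization of the Grothendieck ring of varieties in a field where the
Lefschetz class $\L$ is transcendental. We also answer Koll\'ar's question on
``beautiful formulae'' for these surfaces in all degrees: after inverting $\L$
and all $\L^m-1$, the class of every Hilbert scheme $S^{[n]}$ is a universal
polynomial in $[S]$, $[S^{[3]}]$ and classes of finite \'etale schemes. The
relations of Galkin--Shinder and Popov are the first two coefficients of one
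functional equation.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The symmetric powers of a variety record its points over all finite extensions
of the ground field. For a curve, the Riemann--Roch theorem reduces them to
finitely many pieces of data. A cubic surface over a non-closed field is usually
not stably rational, and no such reduction is apparent. In this paper we find
one in the Grothendieck ring of varieties $\KGro$. Throughout, the field $k$ has
characteristic zero, $\L=[\A^1]$, and a \emph{realization} is a ring
homomorphism defined on $\KGro$.

\subsection{Configurations of points}
Kapranov's zeta function of a quasi-projective variety $V$ is
\[ \zeta_V(t)=\sum_{n\geqslant0}[\Sym^nV]\,t^n\in\KGro[[t]]. \]
Kapranov \cite{Ka00} proved its rationality for curves with a point, and asked
about higher dimensions for realizations in fields. Larsen and Lunts \cite{LL04}
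showed that a complex surface has a rational zeta function exactly when its
Kodaira dimension is negative. Over other fields a surface of negative Kodaira
dimension need not be ruled, and their argument does not apply; see \cite{Sh22}
for Severi--Brauer surfaces. Popov \cite[Section~1.2]{Po18} singles out the
following open case.

\begin{question}\label{q:zeta}
Is the zeta function of a non-rational cubic surface rational?
\end{question}

The answer is positive in Chow motives with rational coefficients, where the
surface becomes a sum of twisted Artin motives. It is also positive modulo $\L$,
by work of Porzio \cite{Pz24}.

\subsection{Beautiful formulae}
Let $S$ be a smooth cubic surface and $F(S)$ its scheme of lines. Galkin and
Shinder \cite{GS14} proved that
\begin{equation}\label{eq:GS}
[S^{[2]}]=[\P^2][S]+\L^2[F(S)].
\end{equation}

\begin{question}[Koll\'ar, see {\cite[Section~1.2]{Po18}}]\label{q:kollar}
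Can the higher Hilbert schemes of points on a cubic be expressed in a similar
way through the lower ones and some auxiliary varieties?
\end{question}

Popov \cite{Po18} found a formula for $S^{[4]}$ in Chow motives. It involves the
scheme $Z(S)$ of the $72$ families of twisted cubics. He showed that there is no
formula of this kind for $S^{[3]}$, and that his formula fails in $\KGro$ for
some surfaces without points. Galkin and Popov \cite{GP18} proved a birational
counterpart, and expected the formula to hold after multiplication by
$[S^{[2]}]$. One motivation for this work was the Cassels--Swinnerton-Dyer
conjecture. For surfaces it has since been proved by Alexeev and Schreieder
\cite{AS26}, building on work of Coray and Voisin.

\subsection{Results}
From now on $S$ is a smooth cubic surface with $S(k)\neq\emptyset$. Our main
result concerns Question~\ref{q:zeta}.

\begin{theorem}\label{thm:main}
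The series $\mu(\zeta_S)$ is rational for every realization $\mu$ in a field
such that $\mu(\L)$ is transcendental over $\Q$. Moreover, $\zeta_S$ is rational
over the quotient of $\KGro\otimes_{\Z[\L]}\Q(\L)$ by its nilradical.
\end{theorem}

The proof passes through an answer to Question~\ref{q:kollar}. Put
\[ R=\Z[\L^{\pm1},(\L^m-1)^{-1}:m\geqslant1],\qquad
   \CM_k=\KGro\otimes_{\Z[\L]}R . \]
Let $\W$ be the Weyl group of type $\E_6$. The Galois action on the $27$ lines
turns a finite $\W$-set $\Xi$ into a finite \'etale scheme $\Xi(S)$. In this way
the Burnside ring $\Burn(\W)$ maps to $\KGro$.

\begin{theorem}\label{thm:poly}
For every $n$ there is a polynomial $B_n$ in two variables over
$\Burn(\W)\otimes R$, independent of $k$ and $S$, such that
$[S^{[n]}]=B_n([S],[S^{[3]}])$ in $\CM_k$.
\end{theorem}

The formulae of even degree can be written together. Put
\begin{gather*}
P(T)=\prod_{m\geqslant1}(1-T^m),\qquad
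Q(T)=\prod_{m\geqslant1}(1-\L T^m)(1-\L^{-1}T^m),\\
\CH_S(T)=\sum_{n\geqslant0}\L^{-n}[S^{[n]}]\,T^n,\qquad \CG_S=\CH_S\,Q/P .
\end{gather*}
View $\W$ as the group of automorphisms of the lattice $\E_8$ which fix a root
sublattice $\mathsf A_2$ pointwise, and choose a root $\alpha\in\mathsf A_2$.
Consider the $\W$-sets
\[ \Xi_m=\{\xi\in\alpha+2\E_8:\ \xi^2=4m+2\}/\pm1 . \]

\begin{theorem}\label{thm:even}
In $\CM_k[[T]]$ we have
\[ \frac{\CG_S(T)+\CG_S(-T)}2=\CG_S(T^2)^2\sum_{m\geqslant0}[\Xi_m(S)]\,T^{2m}. \]
\end{theorem}

\begin{example}
The first classes $[\Xi_m(S)]$ are $1$, $1+[F(S)]$ and $[Z(S)]+2[F(S)]$. The
coefficient of $T^2$ is \eqref{eq:GS}. The coefficient of $T^4$, after
eliminating $[F(S)]$, is Popov's relation.
\end{example}

A realization in a field of characteristic zero counts the points of $\Xi$ fixed
by some subgroup $\Gamma\subset\W$, see Section~\ref{sec:lines}. When $\Gamma$
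is large, all the relations can be solved. Let $\omega$ be a primitive cube root
of unity.

\begin{theorem}\label{thm:theta}
Let $\mu\colon\CM_k\to\F$ be a homomorphism to an algebraically closed field of
characteristic zero. Suppose that $\Pic(S_{\bar k})^\Gamma$ has rank one. Then
for some character $u\colon\Z[\omega]\to\F^\times$
\[ \mu(\CG_S)=\frac1{P(T)^2P(T^3)^2}
   \sum_{\lambda\in\Z[\omega]}u(\lambda)\,T^{|\lambda|^2}. \]
\end{theorem}

In Section~\ref{sec:ell} we prove Theorems~\ref{thm:poly}--\ref{thm:theta}. We
blow up three collinear points of $S$ and count sheaves of rank two and three on
the resulting elliptic surface in two ways. The tools are Bridgeland's
Fourier--Mukai transforms \cite{Br98} and Yoshioka's method of combining
wall-crossing with blow-up formulae \cite{Yo96,Mo13}.

In Section~\ref{sec:conic} we prove the following result. It is needed for the
groups $\Gamma$ not covered by Theorem~\ref{thm:theta}.

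\begin{theorem}\label{thm:conic}
Let $Y\to\P^1_k$ be a conic bundle with $Y$ a smooth projective surface. Then
$\zeta_Y$ is rational over $\CM_k$.
\end{theorem}

To deduce rationality from Theorem~\ref{thm:theta} we need a product expansion
of the theta series. There are three curves of characters $u$ which have one. In
Section~\ref{sec:adams} we show that $u$ always lies on one of them. The reason
is a general property of realizations with transcendental $\L$: they satisfy the
identities for Adams operations away from a single prime
(Proposition~\ref{prop:adams}).

\begin{remark}
We do not decide whether $\zeta_S$ is rational over $\KGro$ itself, and we do
not prove Theorem~\ref{thm:main} for surfaces without points. For such surfaces
Theorems~\ref{thm:poly} and~\ref{thm:even} hold after multiplication by $[S]$:
apply them over the residue fields of $S$ and spread out.
\end{remark}

\section{Preliminaries}

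\subsection{The Grothendieck ring}
A series with constant term $1$ is \emph{rational} if it is a quotient of two
polynomials with constant term $1$. We write $A^\ev$ and $A^\odd$ for the even
and odd parts of a series $A$.

The map $V\mapsto\zeta_V$ extends to $\KGro$, turns sums into products, and
satisfies $\zeta_{\L V}(t)=\zeta_V(\L t)$. The formula
$t\zeta_V'/\zeta_V=\sum\psi^n(V)t^n$ defines additive \emph{Adams operations}
$\psi^n$. For a smooth surface, G\"ottsche's formula \cite{Go01} reads
\begin{equation}\label{eq:gottsche}
\CH_S(T)=\prod_{m\geqslant1}\zeta_S(T^m/\L).
\end{equation}

A stack of finite type with affine stabilizers has a class in $\CM_k$
\cite{Ek09}. If the fibre of $Z\to B$ over every field-valued point has the
class obtained from a fixed $a\in\CM_k$ by base change, then $[Z]=a[B]$. This
follows by spreading out and Noetherian induction, and we use it freely.

\subsection{Burnside ring}
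Let $G$ be a finite group. The \emph{mark} of a $G$-set at a subgroup $H$ is
$m_H(\Xi)=|\Xi^H|$. The marks embed $\Burn(G)$ with finite index into a product
of copies of $\Z$, one for each conjugacy class of subgroups. So every
homomorphism from $\Burn(G)$ to a field of characteristic zero is a mark.

The mark of $\zeta_\Xi$ at $H$ is $\prod_O(1-t^{|O|})^{-1}$, where $O$ runs over
the $H$-orbits. Hence $m_H(\psi^n\Xi)$ counts the points whose $H$-orbit has
size dividing $n$.

\begin{lemma}\label{lem:artin}
A series over $\Burn(G)[\L]$ is rational if all its marks are rational over
$\Z[\L]$. In particular, every $\Z[\L]$-linear combination of finite \'etale
schemes has a rational zeta function.
\end{lemma}
\begin{proof}
Multiply the series by the denominators of all its marks.
\end{proof}

\subsection{The 27 lines}\label{sec:lines}
We refer to \cite{Ma86} for the following facts. Let $h$ be the hyperplane
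class. Its orthogonal complement in $\Pic(S_{\bar k})$ is $\E_6$, up to the sign
of the form. The Galois group acts through a subgroup $\W_0\subset\W$. An
element of $\W$ of odd order has order $1$, $3$, $5$ or $9$. A reflection fixes
$15$ lines, and any other involution fixes $7$ or $3$. If $g$ is the fourth,
second or first power of a Coxeter element, then
\begin{equation}\label{eq:coxeter}
\det(1-gT\mid\E_6)=\prod_{y=1,\,z,\,z^{-1}}\frac{1-yT^3}{1-yT},
\qquad z=1,\ -1,\ \sqrt{-1}\ \text{ respectively}.
\end{equation}

Let $\mu$ be a realization in a field of characteristic zero. On $\Burn(\W_0)$
it is the mark at a subgroup $\Gamma$, which we call the \emph{group of $\mu$}.
The fixed field $K$ of $\Gamma$ satisfies $\mu([\Spec K])\neq0$.

Every $g\in\W$ generates $\W_0$ for some cubic surface with a point over a field
containing $\C$. Indeed, take the generic complex cubic surface over its own
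function field, and pass to the fixed field of $g$. Lift $g$ to the absolute
Galois group. By Bittner's theorem \cite{Bit04} there is a realization $\mu_g$
which sends a smooth projective $V$ to
$\sum_i(-y)^i\operatorname{tr}(g\mid H^i(V_{\bar k},\Q_\ell))$. It sends $\L$ to
$y^2$, so it is injective on $R$. Its group is $\langle g\rangle$. It commutes
with symmetric powers \cite{BN98}, and therefore
\begin{equation}\label{eq:trace}
\mu_g(\CG_S)=\prod_{m\geqslant1}\det(1-gT^m\mid\E_8)^{-1}.
\end{equation}

\subsection{Theta functions}\label{sec:theta}
Let $\F$ be algebraically closed of characteristic zero. For a character $u$ put
\[ \Theta_u(T)=\sum_{\lambda\in\Z[\omega]}u(\lambda)T^{|\lambda|^2}
   =\sum_n e_nT^n=1+aT+bT^3+\cdots . \]
If $A_\pm=u(\pm1)+u(\pm\omega)+u(\pm\omega^2)$, then $a=A_++A_-$ and
$b=A_+A_--3$. So every pair $(a,b)\in\F^2$ occurs. It determines $u$ up to an
isometry of the lattice, and hence it determines $\Theta_u$. We need an identity
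of Hirschhorn, Garvan and Borwein \cite{HGB93}:
\begin{equation}\label{eq:HGB}
\sum_{m,n}\omega^{m-n}z^nT^{m^2+mn+n^2}
=P(T)P(T^3)\prod_{m\geqslant1}
\frac{(1-zT^m)(1-z^{-1}T^m)}{(1-zT^{3m})(1-z^{-1}T^{3m})}.
\end{equation}
Here $a=-1-z-z^{-1}$ and $b=a^2-3$. By \eqref{eq:trace}, this identity proves
Theorem~\ref{thm:theta} for the three realizations $\mu_g$ with $g$ as in
\eqref{eq:coxeter}. Their parameters are
\begin{equation}\label{eq:three}
(a,b)=(-3,6),\quad(1,-2),\quad(-1,-2).
\end{equation}

\begin{lemma}\label{lem:product}
Suppose that
\begin{equation}\label{eq:special}
(a+2)(b+2)(b-a^2+3)=0 .
\end{equation}
Then $\Theta_u(T)=\prod_{m\geqslant1}\rho(T^m)$ for a rational series $\rho$.
\end{lemma}
\begin{proof}
The series of this form make up a group stable under $T\mapsto T^d$. It contains
$\prod_m(1-zT^m)$. By Jacobi's triple product it contains $\sum_nz^nT^{n^2}$.
The case $b=a^2-3$ is \eqref{eq:HGB}.

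Write $\lambda=(m+n\sqrt{-3})/2$ with $m\equiv n\pmod2$. If $u(1)=-1$, the terms
with odd $m,n$ cancel under $m\mapsto-m$. If $u(\sqrt{-3})=-1$, they cancel
under $n\mapsto-n$. In both cases
\[ \Theta_u=\sum_mu(1)^mT^{m^2}\cdot\sum_nu(\sqrt{-3})^nT^{3n^2}. \]
The first case gives $a=-2$ with arbitrary $b$. The second gives $b=-2$ with
arbitrary $a$.
\end{proof}

\begin{lemma}\label{lem:thetaeven}
Let $\vartheta_j=\sum_{\lambda\in j+2\Z[\omega]}T^{|\lambda|^2}$ for $j=0,1$.
For every $u$, the series $\CG=\Theta_u/(P(T)P(T^3))^2$ satisfies
$\CG^\ev=\CG(T^2)^2\,\vartheta_1/2T$.
\end{lemma}
\begin{proof}
The units permute the three nonzero classes modulo $2$. So the parallelogram law
gives
\[ \Theta_u(T^2)^2=\Theta_u^\ev\vartheta_0+\Theta_u^\odd\vartheta_1
   =\bigl(\Theta_u\cdot(\vartheta_0+\vartheta_1)\bigr)^\ev . \]
Recall the products of Gauss:
\[ \phi(T)=\sum_{n\in\Z}T^{n^2}=\frac{P(T^2)^5}{P(T)^2P(T^4)^2},\qquad
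   \phi_1(T)=\sum_{n\in\Z}T^{2n^2+n}=\frac{P(T^2)^2}{P(T)} . \]
We have $\vartheta_0+\vartheta_1=\phi(T)\phi(T^3)$. Summing over the class of
$\omega$ gives $\vartheta_1=2T\phi_1(T^2)\phi_1(T^6)$. The lemma follows by
substitution.
\end{proof}

\section{When $\L^m-1$ is invertible. Relations from an elliptic fibration}
\label{sec:ell}

The surface $S$ is unirational \cite{Ko02}, so its $k$-points are dense. Choose
a line in $\P^3$ which meets $S$ in three distinct $k$-points and misses the
$27$ lines. Let $X$ be the blow-up of these points, with exceptional curves
$E_1,E_2,E_3$. The planes through the line give an elliptic fibration
$X\to\P^1$. Its fibres are geometrically integral, of class
$f=h-E_1-E_2-E_3=-K_X$, and the $E_i$ are sections. Contracting $E_2$ and $E_3$
gives a del Pezzo surface $S'$ with anticanonical class $h'=h-E_1$. By
\eqref{eq:gottsche},
\[ \CH_X=\CH_S/P^3=\sum_nx_nT^n,\qquad x_n=\L^{-n}[X^{[n]}]. \]
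For a class $v=(r,c,c_2)$ on $X$ define $\delta(v)$ and $n(v)$ by
\[ \delta(v)=2rc_2-(r-1)c^2,\qquad \chi(v,v)=r^2-\delta(v)=1-2n(v). \]

\subsection{Sheaves on the elliptic surface}
The birational form of the next statement is due to Bridgeland \cite{Br98}. For
its form for Hodge numbers see Yoshioka \cite{Yo20}.

\begin{proposition}\label{prop:FM}
Let $c\in\Pic X$, and let $r\geqslant1$ be prime to $d=c\cdot f$. Let $\St(v)$
be the stack of torsion-free sheaves of class $v$ which are stable on the
generic fibre. Then $[\St(v)]=[X^{[n(v)]}]/(\L-1)$. The stack is empty if
$n(v)<0$.
\end{proposition}
\begin{proof}
These sheaves are the slope stable sheaves for a polarization close to $f$
\cite[Section~5.3]{HL10}, so the stack has finite type. Put $n=n(v)$.

\emph{Step 1.} A sheaf $V\in\St(v)(\bar k)$ is simple. Hence
$\Ext^2(V,V)=\Hom(V,V(-f))^*=0$, and $n\geqslant0$. Let $V\to N$ be a surjection
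to a sheaf supported on fibres, with $c_1(N)=if$ and $\chi(N)=j$. Its kernel has
invariant $n-(id-rj)$. Therefore
\begin{equation}\label{eq:bound}
id-rj\leqslant n .
\end{equation}

\emph{Step 2.} We have $[\St(r,c,c_2)]=[\St(r,-c,c_2)]$. For the open substacks
of vector bundles this is duality. In general, stratify by the length $m$ of
$V^{\vee\vee}/V$. The fibre over $V^{\vee\vee}$ is a Quot scheme. Since bundles
are Zariski locally trivial, it has the class of $\mathrm{Quot}(\CO_X^r,m)$.

\emph{Step 3.} Consider the symmetric Poincar\'e sheaf
$\CP=I_\Delta\otimes(\CO(E_1)\boxtimes\CO(E_1))$ on $X\times_{\P^1}X$, as a sheaf
on $X\times X$. The $\CP_y$ are the torsion-free sheaves of rank one and degree
zero on the fibres. By \cite{Br98} the functor
\[ \Phi(V)=Rp_{2*}R\mathcal Hom(p_1^*V,\CP)[1] \]
is an anti-equivalence of the derived category. Symmetry gives
$\Hom(V',\Phi V)=\Hom(V,\Phi V')$, so $\Phi^2\cong\mathrm{id}$. The rank of
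$\Phi V$ is the fibre degree of $V$. Thus $\Phi$ exchanges $r$ and $d$, and it
preserves $n$.

Suppose that $d>0$ and $r+d>n$. We claim that $\Phi$ gives an isomorphism
$\St(v)\cong\St(\Phi v)$. Take nonzero maps from $V$ to
$\CP_{y_1},\dots,\CP_{y_m}$, with distinct $y_l$, and let $N$ be the image of
$V$ in the direct sum. Then $\chi(N)\leqslant0$, and \eqref{eq:bound} forces
$\chi(N)=0$. The $\CP_{y_l}$ are stable and pairwise non-isomorphic, so $N$ is
the whole sum, and $md\leqslant n$. Thus $\Hom(V,\CP_y)=0$ for all but finitely
many $y$. Also $\Ext^2(V,\CP_y)=\Hom(\CP_y,V)^*=0$ for all $y$.

It follows that $\Phi V$ is locally a map of bundles in degrees $-1$ and $0$
which is injective on fibres outside a finite set. So $\Phi V$ is a torsion-free
sheaf. On the generic fibre it is simple, hence stable. The same argument
applies to $\Phi v$, which proves the claim.

\emph{Step 4.} Choose an integer $D\geqslant\max(r,n)$. After twisting by a
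multiple of $E_1$ we may assume $D-r<d\leqslant D$. Then $r,d$ are consecutive
denominators in the Farey sequence of order $D$. Step~3, Step~2 and another
twist replace $(r,d)$ by $(d,d')$, where $d'\equiv-r\pmod d$ and
$D-d<d'\leqslant D$. This is the next pair of denominators. The sequence ends
with $1/1$, so we arrive at rank one, where the stack is
$X^{[n]}\times B\mathbb G_m$.
\end{proof}

\subsection{Blow-ups and walls}
In the rest of this section we adjoin $\L^{1/2}$ to all rings. It is removed
from the final formulae by taking the component along $1$ in the basis
$1,\L^{1/2}$.

Put $J_s=f+sh'$ for $0<s<\infty$, and $J_\infty=h'$. The class $J_s$ is ample
for finite $s$. Let $\St^s(v)$ be the stack of torsion-free sheaves which are
slope semistable for $J_s$. For $c\in\Pic(X_{\bar k})$ define, over the field of
definition of $c$,
\[ M^s_{r,c}=\sum_{c_2}\L^{\chi(v,v)/2}\,[\St^s(v)]\,q^{\delta(v)/2r}. \]

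\emph{Blow-ups.} Write $c=c'+a_2E_2+a_3E_3$ with $c'$ coming from $S'$. Let
$M_{r,c'}(S')$ be the analogous series for $(S',h')$. Yoshioka's formula
(\cite[Proposition~3.4]{Yo96}, \cite[Section~7]{Mo13}) is
\begin{equation}\label{eq:blowup}
M^\infty_{r,c}=M_{r,c'}(S')\,\frac{\theta_{r,a_2}\theta_{r,a_3}}{P(q)^{2r}},
\qquad
\theta_{r,j}=\sum_{\substack{l\in(\Z+j/r)^r\\ \sum l_i=0}}
\L^{\sum_{i<i'}(l_i-l_{i'})/2}\,q^{\sum l_i^2/2}.
\end{equation}
Let us explain why it holds in $\CM_k$. For a blow-up $\pi$ at a rational point,
stratify the sheaves $V$ by the bundle $(\pi_*V)^{\vee\vee}$, which determines
semistability. Do the same downstairs with the double dual. In both cases the
fibre is built from Quot schemes away from the point and a local factor. The
local factors depend only on a free module over the completed local ring. So the
ratio of the two series is independent of the surface and is defined over $\Q$.
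It can be computed from framed sheaves on $\P^2$ and on its blow-up. These
moduli spaces are paved by affine spaces through the action of a split torus
\cite[Section~3]{NY04}. The ratio is therefore a series in $\L^{\pm1/2}$ and
$q$, and it is determined by Betti numbers.

\emph{Walls.} All our series have nonnegative exponents, by Bogomolov's
inequality and \eqref{eq:blowup}. Denote by $M^{s\pm}_{r,c}$ the coefficientwise
one-sided limits. Harder--Narasimhan filtrations give
\begin{equation}\label{eq:wall}
M^s_{r,c}=\sum\L^{\sum_{i<j}f\cdot(r_ic_j-r_jc_i)/2}\;
q^{\,c^2/2r-\sum c_i^2/2r_i}\prod_iM^{s\pm}_{r_i,c_i}.
\end{equation}
The sum is over the decompositions $(r,c)=\sum(r_i,c_i)$ whose slopes are equal
for $J_s$ and strictly decreasing for $J_{s\pm}$. Each Galois orbit of
decompositions contributes one term, computed over its field of definition.
Indeed, $K_X\cdot J_s<0$, so the groups $\Ext^2$ between the factors vanish.
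Each stratum is then an iterated vector bundle stack, of rank
$-\sum_{i<j}\chi(v_j,v_i)$, over the product of the stacks of factors.

By the Hodge index theorem, the exponent of $q$ in \eqref{eq:wall} is positive
if there are at least two factors. Only finitely many such decompositions, for
all $s$ together, have exponent below a given bound. To see this, put
$\xi=r_jc_i-r_ic_j$, $y=\xi\cdot f$ and $y'=\xi\cdot h'$. Then $y\ne0$ and
$yy'\leqslant0$. The projection of $\xi$ to $\langle f,h'\rangle$ has square
$yy'-y^2/2$, and the orthogonal complement is negative definite.

A \emph{lattice series} is a sum $\sum_\xi w(\xi)q^{\epsilon(\xi)}$ over tuples
of divisor classes on $X_{\bar k}$, with $w(\xi)\in R$ and
$\epsilon(\xi)\geqslant0$, and with finitely many terms below any bound. We
require the range of summation, $w$ and $\epsilon$ to be defined only in terms
of the lattice, the classes $h,E_i$, and the class $c$ if one is given. When $c$
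is $\W$-invariant, the coefficients of such a series are elements of
$\Burn(\W)\otimes R$ independent of $S$. Finally put
\[ U_{r,j}=\sum_{n\equiv j\ (r)}x_n\,q^{(2n+r^2-1)/2r},\qquad U=U_{1,0}=\CH_X(q). \]
If $r$ is prime to $c\cdot f$, Proposition~\ref{prop:FM} says that
\begin{equation}\label{eq:FM}
M^{0+}_{r,c}=U_{r,j}/(\L^{1/2}-\L^{-1/2}),
\end{equation}
where $j$ is the residue of $n(r,c,0)$ modulo $r$.

\subsection{Rank two}
By \eqref{eq:wall}, any two of the series $M^s_{2,c}$, $M^{s\pm}_{2,c}$ with the
same $c$ differ by $U^2$ times a lattice series. The classes $E_1$ and
$E_1+E_2-E_3$ have the same image on $S'$, and they give $j=1$ and $j=0$ in
\eqref{eq:FM}. So \eqref{eq:blowup} yields
\begin{equation}\label{eq:rank2}
\theta_{2,0}^2U_{2,0}-\theta_{2,1}^2U_{2,1}=\Omega\,U^2
\end{equation}
with a lattice series $\Omega$.

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Put $q=T^2$. Then $\theta_{2,0}^2$ is even and $\theta_{2,1}^2$ is odd. Jacobi's
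triple product gives
\[ \theta_{2,0}^2-\theta_{2,1}^2
=\prod_\pm\sum_{m\in\Z}(\pm\L^{1/2})^mT^{m^2/2}=P(T)^2Q(T)/Q(T^2). \]
The left side of \eqref{eq:rank2} is
$T^{3/2}\bigl((\theta_{2,0}^2-\theta_{2,1}^2)\CH_X\bigr)^\ev$, and
$\CG_S=\CH_XP^2Q$. Thus $\CG_S^\ev=\CG_S(T^2)^2\Psi'$ for a series $\Psi'$ over
$\Burn(\W)\otimes R$ independent of $S$. We must identify $\Psi'$ with
$\Psi=\sum[\Xi_m]T^{2m}$.

Split the class $c_1$ in \eqref{eq:wall} into its component $\lambda\in\E_6^*$
and its component in the span of $h,E_1,E_2,E_3$. Fix the second one. Then
$\lambda$ runs over a coset of $\E_6$, and it enters only through the factor
$T^{2\lambda^2}$. The two nontrivial cosets are isomorphic as $\W$-sets. Hence
$\Psi'=A_0\Sigma_0+A_1\Sigma_1$, where $A_i\in R((T^{1/6}))$ and
$\Sigma_0,\Sigma_1$ are the series $\sum T^{2\lambda^2}$ of $\E_6$ and of a
nontrivial coset, with coefficients in $\Burn(\W)$. The series $\Psi$ has the
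same form, because the sign of $\xi$ can be normalized by its nonzero component
in $\mathsf A_2^*$.

Let $g$ be the element of order three in \eqref{eq:coxeter}. The marks of
$\Sigma_0,\Sigma_1$ at $\langle g\rangle$ are $1$ and $0$. So it suffices to
compare the marks of $\Psi$ and $\Psi'$ at $\langle g\rangle$ and at the trivial
group. In other words, it suffices to check the theorem in $\mu_g$ and $\mu_1$.

The mark of $\Psi$ at $\langle g\rangle$ is the sum over
$\xi\in(\alpha+2\mathsf A_2)/\pm1$, which is $\vartheta_1/2T$. So the case of
$\mu_g$ follows from \eqref{eq:HGB} and Lemma~\ref{lem:thetaeven}. For $\mu_1$
we have $\CG=P^{-8}$, and
\[ \CG^\ev/\CG(T^2)^2=(\phi_1^8)^\ev
   =\sum_{\xi\in\alpha+2\mathsf D_8}T^{\xi^2/2-1},
   \qquad \alpha=(\tfrac12,\dots,\tfrac12). \]
This is the mark of $\Psi$, since $\alpha+2\E_8$ is the disjoint union of
$\alpha+2\mathsf D_8$ and its negative.
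\end{proof}

\begin{lemma}\label{lem:rank2}
For all $c$ and $s$, the series $q^{1/4}M^{s\pm}_{2,c}$ is a linear combination
of $U_{2,0}$, $U_{2,1}$ and $U^2$ whose coefficients are lattice series.
\end{lemma}
\begin{proof}
If $c\cdot f$ is odd, this holds even without the factor $q^{1/4}$, by
\eqref{eq:wall} and \eqref{eq:FM}. Otherwise $(c+E_2)\cdot f$ is odd, and
$M^\infty_{2,c}=(\theta_{2,0}/\theta_{2,1})^{\pm1}M^\infty_{2,c+E_2}$. Both
$\theta_{2,0}=1+\cdots$ and
$q^{-1/4}\theta_{2,1}=\L^{1/2}+\L^{-1/2}+\cdots$ are invertible power series.
\end{proof}

\subsection{Rank three}
The classes $E_1$, $E_1+E_2$ and $E_1+E_2-E_3$ have fibre degree prime to $3$.
They give $j=0,1,2$ in \eqref{eq:FM}. We have $\theta_{3,1}=\theta_{3,-1}$, and
we put
\[ \eta=\theta_{3,1}/\theta_{3,0}=(\L+1+\L^{-1})q^{1/3}+O(q^{4/3}). \]
A nontrivial term of \eqref{eq:wall} has factors of ranks $1,2$ or $1,1,1$. So
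\eqref{eq:blowup} and Lemma~\ref{lem:rank2} give
\begin{equation}\label{eq:rank3}
U_{3,j}-\eta^jU_{3,0}
=q^{-1/4}\,U\,(\Omega_{j0}U_{2,0}+\Omega_{j1}U_{2,1}+\Omega_{j2}U^2),
\qquad j=1,2,
\end{equation}
where the $\Omega_{ji}$ are lattice series with strictly positive exponents.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
The sequences $x_n$ and $\L^{-n}[S^{[n]}]$ are related by a unitriangular
substitution. So it suffices to show that \eqref{eq:rank2} and \eqref{eq:rank3}
express each $x_n$, for $n\ne0,1,3$, through the preceding ones.

For even $n>0$, the coefficient of $q^{(2n+3)/4}$ in \eqref{eq:rank2} reads
\begin{equation}\label{eq:rec2}
x_n=(\L+2+\L^{-1})x_{n-1}+\cdots,
\end{equation}
where the dots involve only $x_i$ with $i\leqslant\max(n-2,n/2)$. This settles
even $n$.

The coefficient of $q^{(n+4)/3}$ on the right of \eqref{eq:rank3} involves only
$x_i$ with $i<(2n+5)/3$. This settles all $n\geqslant5$ prime to $3$.

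Finally let $n\equiv4\pmod6$ and $n\geqslant10$. Then the same coefficient of
\eqref{eq:rank3} reads
\[ x_n=(\L+1+\L^{-1})x_{n-1}+\cdots, \]
where the dots involve only $x_i$ with $i\leqslant n-2$. Subtracting this from
\eqref{eq:rec2} expresses $x_{n-1}$. This settles the remaining indices
$9,15,21,\dots$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
Under $\mu$, a lattice series becomes the sum over those tuples which lie in the
span of $h,E_1,E_2,E_3$. So \eqref{eq:rank2} and \eqref{eq:rank3} become
equations over $R$ which are the same for all $\mu$ as in the theorem. We have
just seen that a solution with $x_0=1$ is determined by $x_1$ and $x_3$. The
series
\[ \CH=\Theta_u/\bigl(P(T)^4P(T^3)^2Q(T)\bigr) \]
realize all values of $x_1$ and $x_3$. It remains to see that they are
solutions. Lemma~\ref{lem:thetaeven} gives \eqref{eq:rank2}, in the form of
Theorem~\ref{thm:even}.

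The units of $\Z[\omega]$ have three orbits on $\Z[\omega]/3$, those of $0$,
$\sqrt{-3}$ and $1$. Split $\Theta_u(q^{1/3})$ accordingly into three series
\[ \Theta^{(0)}=1+\cdots,\qquad\Theta^{(1)}=bq+\cdots,\qquad
   \Theta^{(2)}=aq^{1/3}+\cdots. \]
We claim that each of $U_{3,j}$, $UU_{2,j}$ and $U^3$ is a linear combination of
the $\Theta^{(i)}$ with coefficients independent of $u$. For $U_{3,j}$ this is
clear, since the exponents in each $\Theta^{(i)}$ are constant modulo $\Z$. For
the others it suffices to treat $\Theta_u(q)^3$,
$\Theta_u(q)\Theta_u^\ev(q^{1/2})$ and $\Theta_u(q)\Theta_u^\odd(q^{1/2})$. Use
\begin{align*}
|\lambda_1|^2+|\lambda_2|^2+|\lambda_3|^2
 &=\tfrac13|\lambda|^2+\textstyle\sum_i|\lambda_i-\lambda/3|^2,
 &\lambda&=\lambda_1+\lambda_2+\lambda_3,\\
|\lambda_1|^2+\tfrac12|\lambda_2|^2
 &=\tfrac13|\lambda|^2+\tfrac16|2\lambda_1-\lambda_2|^2,
 &\lambda&=\lambda_1+\lambda_2 .
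\end{align*}
Translation by $(\nu,\nu,\nu)$, respectively by $(\nu,2\nu)$, shows that the
coefficient of $u(\lambda)q^{|\lambda|^2/3}$ depends only on $\lambda$ modulo
$3$. It is also invariant under units. This proves the claim.

Each equation \eqref{eq:rank3} thus takes the form $\sum_iC_i\Theta^{(i)}=0$,
with Laurent series $C_i$ independent of $u$. It holds for the three characters
\eqref{eq:three}, since they come from realizations of actual cubic surfaces.
These three points are not collinear. So the corresponding vectors
$(\Theta^{(0)},\Theta^{(1)},\Theta^{(2)})$ are linearly independent over the
field of Laurent series. Hence all $C_i$ vanish.
\end{proof}

\section{When there is a line. Conic bundles}\label{sec:conic}

We compare $\zeta_Y$ with the zeta function of a quaternion order. The latter is
rational by the Riemann--Roch theorem, as in the classical theory over finite
fields.

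Let $C\subset\P^1$ be the locus of smooth fibres of $Y$, and let $D$ be its
complement. Let $\CA$ be the even Clifford algebra of $Y$, see \cite{ABB14}.
Over $C$ it is an Azumaya algebra with Severi--Brauer scheme $Y_C$. At a
geometric point of $D$ its completion is the hereditary order
$\left(\begin{smallmatrix}\CO&\CO\\ \mathfrak m&\CO\end{smallmatrix}\right)$.
Thus over $\bar k$ the coherent right $\CA$-modules are the sheaves on an
orbifold projective line, and $\Ext^2$ vanishes. The \emph{rank} of a module is
half of its rank over $\CO$. Its \emph{degree} is its degree over $\CO$.

Let $Q_n$ be the scheme of torsion-free modules $N\supset\CA$ with
$\dim_k(N/\CA)=n$, and put $\mathcal Z(t)=\sum[Q_n]t^n$. According to the
support of $N/\CA$ we have $\mathcal Z(t)=\mathcal Z_C(t^2)\mathcal Z_D(t)$.

\begin{lemma}\label{lem:order}
The series $\mathcal Z$, $\mathcal Z_D$ and $\mathcal Z_C$ are rational over
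$\CM_k$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the least Harder--Narasimhan slope of $\CA$. Let $\mathfrak B_d$
be the stack of torsion-free modules of rank two and degree $d$ with all slopes
at least $\sigma$. Consider the stack of pairs
$(N\in\mathfrak B_d,\ \varphi\colon\CA\to N)$ and stratify it by the rank of
$\varphi$. Rank two gives $Q_{d-\deg\CA}$, and rank zero gives $\mathfrak B_d$.
In rank one, saturate the image. We get an extension $0\to N_1\to N\to N_2\to0$
of modules of rank one and degrees at least $\sigma$, with a nonzero section of
$N_1$. This stratum has weight $(\L^{h^0(N_1)}-1)\L^{-\chi(N_2,N_1)}$ over
$(N_1,N_2)$.

On the other hand, stratify both $\mathfrak B_d$ and the stack of pairs by the
Harder--Narasimhan type of $N$. We may assume that $d$ is large. The class of
the stack of semistable modules is periodic in $d$, and $h^0(N)=\chi(N)$ on it.
An unstable stratum has weight $\L^{-\chi(N_2,N_1)}$ over its factors
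$(N_1,N_2)$, and on it $h^0(N)=h^0(N_1)+h^0(N_2)$.

Modules of rank one are rigid, and over $\bar k$ there are finitely many in each
degree. Write $N_i=N_i'(m_i)$ with $\deg N_i'\in\{0,1\}$. The function
$\chi(N_2,N_1)$ is affine in $(m_1,m_2)$, and $h^0(N_i)$ is affine for large
$m_i$. So all the sums above, weighted by $t^d$, are finite combinations of
geometric series. This proves that $\mathcal Z$ is rational.

At a geometric point of $D$, the module $\CA$ is a sum of two non-isomorphic
projective modules. The overmodules of each of them form a chain. By the Bruhat
decomposition, every orbit of $\CA^\times$ on the overmodules of $\CA$ contains
exactly one direct sum of members of the two chains, say of colengths
$n_1,n_2$. This orbit has dimension $\lfloor|n_1-n_2|/2\rfloor$. It is
homogeneous under the unipotent radical, so a product of such orbits is an
affine space over its field of definition. Therefore $\mathcal Z_D$ is a sum
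over the Galois set of all tuples $(n_1,n_2)_{x\in D(\bar k)}$. Each of its
marks is a finite combination of geometric series. By Lemma~\ref{lem:artin} the
series $\mathcal Z_D$ is rational, and then so is $\mathcal Z_C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conic}]
We use the motivic Euler products of Bilu \cite{Bi23}. They take series with
constant term $1$ over $\mathsf K_0[\mathsf{Var}_C]$ to series over $\KGro$.
They are multiplicative and commute with the substitutions
$t\mapsto\L^it^j$. Stratification by the cycle of support shows that
$\mathcal Z_C$ and $\zeta_{Y_C}$ are the Euler products of their punctual parts
$z(t)$ and $z_1(t)$. Let $y=[Y_C]\in\mathsf K_0[\mathsf{Var}_C]$, so that
$y^2=(1+\L)y$.

An overmodule supported at one point is uniquely $\mathfrak m^{-j}$ times a
primitive one. The primitive ones of colength $2n>0$ are the $(n-1)$-jets of
sections of $Y_C$, with class $y\L^{n-1}$. The $n$-th symmetric power of a conic
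is $\P^n$ for even $n$. For odd $n$ it is a Severi--Brauer variety with the
Brauer class of the conic. It contains the $(n-2)$-th power as a twisted linear
subspace, and the complement is an $\A^{n-1}$-bundle over the conic. Hence
\[ z(t)=\frac{1+(y-\L)t}{(1-\L t)(1-t^2)},\qquad
   z_1(t)=\frac{1+yt+\L t^2}{(1-t^2)(1-\L^2t^2)} . \]
These series satisfy
\[ z_1(t)\,z(\L t^2)=\frac{z(t)}{(1-\L t^2)(1-\L^2t^2)}. \]
It is enough to check this for $y=0$ and $y=1+\L$, where it is immediate. Taking
Euler products, we get
\[ \zeta_{Y_C}(t)=\zeta_C(\L t^2)\,\zeta_C(\L^2t^2)\,
   \mathcal Z_C(t)/\mathcal Z_C(\L t^2). \]
The classes $[C]$ and $[Y]-[Y_C]$ are $\Z[\L]$-linear combinations of finite
\'etale schemes. We conclude by Lemmas~\ref{lem:artin} and~\ref{lem:order}.
\end{proof}

\section{When $\L$ is transcendental. Conditions from Adams operations}
\label{sec:adams}

In this section $\mu$ is a realization in a field $\F$, and $\mu(\L)$ is
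transcendental over $\Q$. We may assume that $\F$ is algebraically closed.

\subsection{One exceptional prime}
A finite group is \emph{$p$-hypoelementary} if it has a normal $p$-subgroup with
cyclic quotient. We use two facts about finite $G$-sets $\Xi,\Xi'$.
\begin{itemize}
\item (Conlon \cite[\S81]{CR87}.) If their marks agree at all $p$-hypoelementary
subgroups, then $\Z_p[\Xi]\cong\Z_p[\Xi']$.
\item (Jacobinski \cite{Ja68}.) If $\Z_p[\Xi]\cong\Z_p[\Xi']$ for all $p$, then
$\Z[\Xi]^{\oplus n}\cong\Z[\Xi']^{\oplus n}$ for some $n\geqslant1$.
\end{itemize}
Conlon's theorem was used in a similar way by Scott \cite{Sc93} to produce
isomorphic permutation lattices. The proposition below is an analogue of known
properties of Adams operations on modular representation rings.

\begin{proposition}\label{prop:adams}
There is a prime $p$ with the following properties.
\begin{enumerate}
\item The group $\Gamma$ of $\mu$ is $p$-hypoelementary.
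\item If $p\nmid m$, then $\mu\psi^m$ is a realization, and
$\mu\psi^m\psi^n=\mu\psi^{mn}$ for all $n$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let a finite group $G$ act on a quasi-projective variety $V$. Expand the linear
function $I_V(\Xi)=\mu([(V\times\Xi)/G])$ on $\Burn(G)$ as $\sum_H\nu_Hm_H$, over
the conjugacy classes of subgroups. Say that $H$ \emph{occurs} if $\nu_H\ne0$.

\emph{Step 1. The value $I_V(\Xi)$ depends only on the module $\Z[\Xi]$.}
Stratify $V$ by stabilizers. On the stratum with stabilizer $N$, replace $G$ by
$N_G(N)/N$ and $\Xi$ by $\Xi/N$. The module $\Z[\Xi/N]$ is the module of
coinvariants of $\Z[\Xi]$. So we may assume that the action is free.

The torus $(V\times\mathbb G_m^\Xi)/G$ over $V/G$ depends only on $\Z[\Xi]$.
Stratify the vector bundle $(V\times\A^\Xi)/G$ by the set of nonzero
coordinates. By induction on $|\Xi|$, the class of the torus over $V/G$ is the
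image of an element $\tau_\Xi\in\Burn(G)[\L]$ with
\[ m_H(\tau_\Xi)=\prod_{O\in\Xi/H}(\L^{|O|}-1); \]
compare \cite{Ro11}. If $\Z[\Xi]\cong\Z[\Xi']$, then $I_V$ vanishes on the ideal
generated by $\tau_\Xi-\tau_{\Xi'}$. So for every $H$ which occurs, the two
marks agree at $\mu(\L)$. By transcendence they agree as polynomials. Then $H$
has the same orbit sizes on $\Xi$ and $\Xi'$, and $m_H(\Xi)=m_H(\Xi')$. Thus
$I_V(\Xi)=I_V(\Xi')$.

\emph{Step 2. There is one prime $p$ such that all groups which occur, for all
$G$ and $V$, are $p$-hypoelementary.}
Suppose $H$ is not hypoelementary for any prime. Take $\Xi-\Xi'$ whose only
nonzero mark is at $H$. By the two facts above and Step~1,
$I_V(\Xi)=I_V(\Xi')$. So $H$ does not occur.

Now let $H$ occur for $(G,V)$, and let $H'$ occur for $(G',V')$. Since
$I_{V\times V'}(\Xi\times\Xi')=I_V(\Xi)I_{V'}(\Xi')$, some subgroup of
$G\times G'$ which projects onto conjugates of $H$ and $H'$ occurs for
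$V\times V'$. Hence $H$ and $H'$ are hypoelementary for a common prime. A
noncyclic group is hypoelementary for at most one prime, and the assertion
follows. Applied to the splitting field of $S$, it gives (1).

\emph{Step 3.} By Newton's identities, $\mu\psi^n(V)=I_{V^n}(\pi_n)$, where
$\pi_n\in\Burn(\SS_n)$ has mark $n$ at transitive subgroups and $0$ at the
others. Let $H$ be $p$-hypoelementary and $p\nmid m$. Then $H$ has at most one
subgroup $H_m$ of index $m$, and this subgroup is normal.

The classes $\psi^m(V\times V')$ and $\psi^m(V)\psi^m(V')$ come from two
elements of $\Burn(\SS_m\times\SS_m)$: the one induced from $\pi_m$ on the
diagonal, and $\pi_m\times\pi_m$. If $H$ is transitive on both sets of $m$
letters, there are exactly $m$ equivariant bijections between them, so both
marks are $m^2$. Otherwise both are $0$. By Step~2, $\mu\psi^m$ is
multiplicative.

Similarly, $\psi^m\psi^n(V)$ comes from an element of $\Burn(\SS_{mn})$. For
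$N\subset\SS_n$, the class $\psi^m(V^n/N)$ comes from $\pi_m$ by inflation to
$N\wr\SS_m$ and induction. Its mark at $H$ is $m\sum m_{H_m}(\SS_n/N)$. The sum
is over the partitions into $m$ blocks permuted transitively by $H$, and $H_m$
acts on one block. By linearity we may replace $\SS_n/N$ by $\pi_n$. We obtain
$mn$ times the number of such partitions whose blocks are orbits of $H_m$. This
number is $0$ if $H$ is intransitive. If $H$ is transitive, its cyclic quotient
permutes transitively the orbits of the normal $p$-subgroup, and their number is
divisible by $m$. Then $H_m$ exists and has $m$ orbits, so the number of
partitions is $1$. Thus the mark equals that of $\pi_{mn}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $K$ be the fixed field of $\Gamma$.

\emph{Higher Picard rank.} Suppose that $\Pic(S_K)$ has rank at least two. Then
$S_K$ contains a line, or it contracts to a del Pezzo surface of degree at least
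$5$. In the first case it is a conic bundle. In the second it is $K$-rational
\cite{Ma86}, so $[S_K]-[\P^2]$ is $\L$ times a combination of finite \'etale
schemes. By Theorem~\ref{thm:conic} or Lemma~\ref{lem:artin}, $\zeta_{S_K}$ is
rational over $\CM_K$. Apply the $\CM_k$-linear map $\CM_K\to\CM_k$ to a
denominator. We get a polynomial with constant term $[\Spec K]$ whose product
with $\zeta_S$ is a polynomial. Since $\mu([\Spec K])\ne0$, the series
$\mu(\zeta_S)$ is rational.

\emph{Picard rank one.} Now the sum of the lines in a $\Gamma$-orbit is a
multiple of $h$. So the size of every such orbit is divisible by $3$. Define
$w_n\in\F$ by
\[ \mu\psi^n(S)=1+\L^n+\L^{2n}+\L^nw_n, \]
where we write $\L$ for $\mu(\L)$. By \eqref{eq:gottsche} and
Theorem~\ref{thm:theta},
\begin{equation}\label{eq:w}
\Theta_u(T)=P(T^3)^2\prod_{m\geqslant1}\exp\sum_{n\geqslant1}\frac{w_nT^{mn}}n .
\end{equation}
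A series $\rho$ with constant term $1$ is determined by $\prod\rho(T^m)$. So by
Lemma~\ref{lem:product} it suffices to prove \eqref{eq:special}.

Let $\ell_m=\mu\psi^m(F(S))$ be the number of lines whose $\Gamma$-orbit has
size dividing $m$. Relation \eqref{eq:GS} says that
$[S]^2+\psi^2(S)=2(1+\L^2)[S]+2\L^2[F(S)]$. Take $p$ as in
Proposition~\ref{prop:adams} and apply $\mu\psi^m$. We get
\[ R_m:=w_{2m}+w_m^2+2w_m=2\ell_m\qquad\text{for }p\nmid m . \]
Formula \eqref{eq:w} expresses the $w_n$ through $a$ and $b$. The result,
computed in the Appendix, is
\begin{equation}\label{eq:R}
\begin{aligned}
w_3&=a^3-3a+3b+6,\\
R_2&=-4(a+2)(b-a^2+3),\\
R_3&=6(b+2)(b-2a^2-3a+4)+6,\\
R_5&=-10(a+2)(b+2)(b-a^2+3)(b-a^2-a).
\end{aligned}
\end{equation}
We have $\ell_2=\ell_5=0$. If $p\neq2$, then $R_2=0$ and we are done.

Let $p=2$. Then $\Gamma$ has a normal Sylow $2$-subgroup $\Gamma_2$, with cyclic
quotient of order $3$ or $9$. The realization $\mu'=\mu\psi^3$ again has
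properties (1) and (2) of Proposition~\ref{prop:adams} with $p=2$. Its group is
the subgroup of index three in $\Gamma$, and its sequence $w_n$ is
$w_3,w_6,\dots$. As $R_5=0$, either \eqref{eq:special} holds or $b=a^2+a$. In
the latter case \eqref{eq:R} gives
\begin{equation}\label{eq:parabola}
w_3=6+a^2(a+3),\qquad \ell_3=27-3a(w_3-6).
\end{equation}

The number of lines fixed by $\Gamma_2$ is odd and divisible by $3$. So it
equals $3$ if $\Gamma_2$ contains an involution which is not a reflection.
Otherwise $\Gamma_2$ contains no nontrivial element of determinant $1$, so it is
trivial or generated by a reflection. The cube of an element of order $9$ has no
invariants in $\E_6$, so this element permutes the lines in orbits of size $9$.
It cannot preserve a set of $3$ or $15$ lines. Four cases remain.

\begin{enumerate}
\item $\Gamma=\Z/3$. The groups of $\mu\psi^3$ and $\mu\psi^9$ are trivial. Over
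the splitting field $[S]=1+7\L+\L^2$, so $w_3=w_9=6$. The only solutions of
$w_3=6$, $R_3=54$, $R_5=0$ are $(a,b)=(0,0)$ and $(-3,6)$. The first gives
$w_9=-102$. So $(a,b)=(-3,6)$, and \eqref{eq:special} holds.

\item $\Gamma=\Z/9$. Case (1), applied to $\mu'$, gives $w_3=-3$. Also
$\ell_3=0$. The second equation of \eqref{eq:parabola} then gives $a=-1$, which
contradicts the first.

\item $\Gamma_2$ is generated by a reflection and has index three. Over its
fixed field, $S$ is the blow-up of $\P^2$ in four rational points and a
quadratic point. So $w_3=4$ and $\ell_3=15$. Then \eqref{eq:parabola} gives
$a=-2$, which implies \eqref{eq:special}.

\item $\Gamma_2$ fixes three lines and has index three. Then $\ell_3=3$, and
\eqref{eq:parabola} becomes $(a^2+a+2)(a^2+2a-4)=0$. The first factor is $b+2$.
Suppose that the second one vanishes, so that $a\notin\Q$. Write
$\log\mu'(\CG_S)=\sum\gamma_nT^n$. By Theorem~\ref{thm:even}, the series
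$\log\mu'\bigl(\CG_S^\ev/\CG_S(T^2)^2\bigr)$ has rational coefficients. But its
coefficient of $T^4$ is
\[ \gamma_4-2\gamma_2+\gamma_1\gamma_3-\gamma_1^4/12=-1898-432a, \]
see the Appendix. This is a contradiction.
\end{enumerate}
So \eqref{eq:special} always holds, and $\mu(\zeta_S)$ is rational.

\emph{The reduced ring.} Let $\Lambda$ be the quotient of $\KGro\otimes\Q(\L)$
by its nilradical. By Theorem~\ref{thm:poly} and \eqref{eq:gottsche}, the
coefficients of $\zeta_S$ lie in a finitely generated $\Q(\L)$-subalgebra
$\Lambda_0$. Each of its finitely many minimal primes comes from a prime of
$\Lambda$. So modulo each of them the sequence of coefficients satisfies a
linear recurrence over the fraction field, of order at most some $d$. Consider
the $\Lambda_0$-module spanned by the shifts of this sequence. As $\Lambda_0$ is
reduced, the first $d$ terms embed this module in $\Lambda_0^d$. It is therefore
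finitely generated, and some shift is a combination of the preceding ones. This
means that $\zeta_S$ is rational over $\Lambda_0$. \qed

\section*{Appendix}

We record the computations used in Section~\ref{sec:adams}. Up to degree $12$,
the coefficients of $\Theta_u$ which do not vanish identically are $e_0=1$,
$e_1=a$, $e_3=b$ and
\begin{align*}
e_4&=a^2-2a-2b-6, & e_7&=ab-2a-2e_4,\\
e_9&=ae_4-a-2b-e_7, & e_{12}&=b^2-2b-2e_9-6 .
\end{align*}
These formulae come from multiplying the sums over vectors of given length. Put
$T\Theta_u'/\Theta_u=\sum s_nT^n$. Newton's identities and \eqref{eq:w} give
\[ s_n=ne_n-\sum_{0<i<n}e_is_{n-i},\qquad
   \sum_{d\mid n}\frac nd\,w_d=s_n+6\sum_{3d\mid n}d . \]
Thus
\begin{gather*}
s_1=a,\quad s_2=-a^2,\quad s_3=a^3+3b,\quad s_4=4e_4-4ab-a^4,\\
s_5=a^5+5a^2b-5ae_4,\qquad s_6=6a^2e_4-6a^3b-a^6-3b^2,\\
s_{10}+s_5^2=10\bigl(a^2e_4^2+b^2e_4-ab^3-a^3be_4-(a^3+b)e_7-ae_9\bigr),
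\end{gather*}
and
\begin{gather*}
w_2=-a^2-2a,\qquad w_3=s_3-3a+6,\qquad w_5=s_5-5a,\\
R_2=s_4-4a+w_2^2,\qquad R_3=s_6+3a^2+18+w_3^2,\qquad R_5=s_{10}+5a^2+w_5^2 .
\end{gather*}
Expanding gives \eqref{eq:R}. For $a=b=0$ we have $s_9=-108$ and $w_9=-102$.

For $a^2=4-2a$ and $b=a^2+a$ the recursion gives
\begin{align*}
s_1&=a, & s_2&=-4+2a, & s_3&=4+5a,\\
s_4&=-56-8a, & s_5&=64+30a, & s_6&=-140-26a,\\
s_7&=488+174a, & s_8&=-1488-416a, & s_9&=2712+895a,\\
s_{10}&=-6616-1940a, & s_{11}&=19448+6172a, & s_{12}&=-50920-15448a .
\end{align*}
Therefore
\begin{align*}
w_3&=10+2a, & w_6&=-130-36a,\\
w_9&=2706+880a, & w_{12}&=-50490-15360a .
\end{align*}
Finally $\gamma_n=\sum_{d\mid n}(w_{3d}+2)/d$, that is,
\begin{align*}
\gamma_1&=12+2a, & \gamma_2&=-52-16a,\\
\gamma_3&=(2744+886a)/3, & \gamma_4&=-12674-3856a .
\end{align*}

\end{document}
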